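\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cube}{\overline\square}
\newcommand{\Ztr}{\mathbb Z_{\mathrm{tr}}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\MDM}{\mathbf{MDM}^{\mathrm{eff}}}
\newcommand{\DM}{\mathbf{DM}^{\mathrm{eff}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dlog}{dlog}
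\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{situ}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The wild part of motives with modulus in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kernel of the functor from motives with modulus to Voevodsky's motives over a perfect field of characteristic $p$. The wild part of every proper normal crossing pair is shown to be built from Tate twists of the projective line with a modulus at infinity. Under resolution of singularities we identify these generators with truncated de Rham--Witt complexes, and we compute all morphisms between them in terms of the Cartier--Dieudonn\'e--Raynaud ring. This gives a Dieudonn\'e theory for the kernel and an integral cancellation theorem. We also prove, without resolution, that the kernel vanishes after inverting $p$.
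\end{abstract}
\maketitle

\section{Introduction}

The category $\MDM$ of Kahn--Miyazaki--Saito--Yamazaki \cite{KMSY3} enlarges Voevodsky's category so that it can see wild ramification. The two are related by an adjunction $\omega_\eff:\MDM\rightleftarrows\DM:\omega^\eff$, with $\omega^\eff$ fully faithful. Using his tame Gysin triangle, Matsumoto \cite{Ma1} showed that a proper pair with reduced normal crossing modulus has the motive of its interior. Assuming resolution of singularities, he also showed that the kernel of $\omega_\eff$ is $p$-primary torsion. Everything that motives with modulus add to Voevodsky's theory lies in this kernel, which we call the \emph{wild part}. The purpose of this paper is to compute it.

\begin{situ}
The base field $k$ is perfect of characteristic $p>0$. A modulus pair $\cX=(\ol X,D)$, with interior $X=\ol X-|D|$, is \emph{snc} if $\ol X$ is smooth and $|D|$ is a strict normal crossing divisor. A \emph{modification} of $\cX$ is a proper birational morphism to $\ol X$ that is an isomorphism over $X$. Some results assume the following form of resolution of singularities, as in \cite[Definition 5.1]{Ko}.
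\begin{itemize}
\item[(RS)] Every pair has an snc modification. Every modification of an snc pair is dominated by a sequence of blow-ups in smooth centres which lie in the modulus and have normal crossings with it.
\end{itemize}
\end{situ}

For a rational number $r>1$, define $n=n(r)$ by $p^{n-1}<r\le p^n$. Let $\sA_r$ be the reduced motive of $(\PP^1,r\infty)$. It belongs to $\MDM$ even if $r\notin\Z$ (Proposition \ref{toric}). The big Witt vectors of $k$ act on it, and we let $\sP_r$ be its $p$-typical summand. Our main results are the following three theorems.

\begin{thm}[Generation]\label{A}
For every proper snc pair $\cX$, the fibre of $M(\cX)\to\omega^\eff M(X)$ lies in the thick subcategory generated by the $\sP_r(q)$, for $r>1$ and $q\ge0$.
\end{thm}

Write $W_n\Omega^\bullet_\lambda$ for the complex of de Rham--Witt forms with logarithmic poles along the modulus $D$, twisted by $\lambda D$ (Definition \ref{drw}).

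\begin{thm}[Comparison]\label{B}
Assume {\rm(RS)}, and let $n=n(r)$. For every $q\geq0$, the form $[x]^{p^n}\dlog y_1\cdots\dlog y_q$ defines an isomorphism
\[
\sP_r(q)\simeq\tau_{\le q}W_n\Omega^\bullet_{p^n/r}.
\]
For every snc pair we have $\Hom(M(\cX),\sP_r(q)[i])=H^i(\ol X,\tau_{\le q}W_n\Omega^\bullet_{p^n/r})$.
\end{thm}

Let $R=R^0\oplus R^1$ be the Cartier--Dieudonn\'e--Raynaud ring \cite{IR}, generated over $W(k)$ by $F,V,d$. Give $F^l$ and $F^ld$ the weight $p^l$, and give $V^l$ and $dV^l$ the weight $p^{-l}$. Let
\[
R(s,r)\subset R/(V^{n(r)}R+dV^{n(r)}R)
\]
be the graded $W(k)$-module spanned by those of these monomials that have weight at most $s/r$. It has finite length.

\begin{thm}[Structure of the wild part]\label{C}
Assume {\rm(RS)}.
\begin{enumerate}
\item The $\sP_r(q)$ are compact generators of $\ker\omega_\eff$, and
\[
\Hom(\sP_s(j),\sP_r(q)[i])=
\begin{cases}R^i(s,r)&\text{if }i\in\{0,1\}\text{ and }i\le q-j,\\0&\text{otherwise.}\end{cases}
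\]
\item The morphisms with $i=q-j$ compose by multiplication in $R$. The others are obtained from them by multiplying by powers of a class $\sigma\in\Hom(\Z,\sP_r(1))$.
\item Let $\mathcal E$ be the dg category on the objects $\sP_r(q)[q]$. Then $\ker\omega_\eff\simeq D(\mathcal E)$. This category has a nondegenerate $t$-structure whose heart consists of the right modules over the category with objects $(r,q)$ and morphisms $\Hom((s,j),(r,q))=R^{q-j}(s,r)$.
\end{enumerate}
\end{thm}

For example, $M(\PP^1,2\infty)=\Z\oplus\sP_2$, and $\bigoplus_{q,i}\Hom(\sP_2,\sP_2(q)[i])$ has the $k$-basis $\sigma^m,\sigma^md$ for $m\ge0$. There are no nonzero morphisms from the wild part to $\omega^\eff\DM$, and Theorem \ref{B} computes those in the other direction. So all morphism groups between generators of $\MDM$ are determined, given those of $\DM$. We do not decide whether $\mathcal E$ is formal.

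\begin{cor}\label{D}
Assume {\rm(RS)}.
\begin{enumerate}
\item The functor $M\mapsto M(1)$ is fully faithful on $\MDM$, with integral coefficients.
\item Let $k$ be finite and let $\cX,\cY$ be proper pairs. The kernel and cokernel of
\[
\Hom_{\MDM}(M(\cX),M(\cY)[i])\to\Hom_{\DM}(M(X),M(Y)[i])
\]
are finite $p$-groups, and they vanish for almost all $i$.
\end{enumerate}
\end{cor}

Finally, we remove the resolution hypothesis from \cite[Theorem 8.9]{Ma1}.

\begin{thm}\label{E}
Over every perfect field of characteristic $p$, the functor $\omega_\eff:\MDM[1/p]\to\DM[1/p]$ is an equivalence.
\end{thm}

Thus Theorems \ref{A} and \ref{E} are unconditional. Hypothesis (RS) is used only in Sections \ref{s:map}--\ref{s:app}. We now compare these results with earlier work.

\subsection{Relationship to Hodge--Witt and crystalline realizations}
Kelly--Miyazaki \cite{KeM2}, Koizumi \cite{Ko} and Shiho \cite{Sh} proved, under resolution, that Hodge, Witt vector and Hodge--Witt cohomology with modulus are representable. Filtrations of the de Rham--Witt complex like ours are also studied in \cite{RR,KrM}. Theorem \ref{B} goes in the opposite direction: it computes the cohomology represented by the motive of a pair. For reduced $D$ and $i\le q$, the group in Theorem \ref{B} is log crystalline cohomology over $W_n(k)$ (Remark \ref{crys}). The theorem therefore has the shape of the Beilinson--Lichtenbaum theorem, with $\sigma$ as Bott element. The same pattern occurs in the computation of $\mathrm{THH}$ and $\mathrm{TR}^n$ of smooth algebras \cite{He,BMS}, with B\"okstedt's class in place of $\sigma$. We do not use this analogy.

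\subsection{Relationship to Suslin homology with modulus}
R\"ulling--Yamazaki \cite{RY} studied the Suslin homology of relative curves with modulus. The closest predecessor of Theorem \ref{B} is due to Koizumi--Miyazaki \cite{KoM}. They introduced rational moduli and the Witt vector action used here. For $p\ge3$ they recovered $W_n\Omega^q$ on smooth schemes as a sheafified zeroth Suslin homology. This corresponds to the top cohomology sheaf of $\sP_r(q)$ on pairs with empty modulus.

Our proof borrows from several other sources. The tubes of Section \ref{s:tube} are a version with modulus of Bloch's curves on $K$-theory \cite{Bl}, and we filter them as in \cite{BK}. The moving argument there adapts devices from Voevodsky's cancellation theorem \cite{Vo} and from his framed correspondences. The idea of playing a de Rham complex with contractible terms against the Cartier isomorphism comes from \cite{FLS}.

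\subsection{Relationship to reciprocity sheaves}
Binda--Cao--Kai--Sugiyama \cite{BCKS} showed that reciprocity sheaves become homotopy invariant when $p$ is inverted. Theorem \ref{E} is the triangulated counterpart. The analogue for finite coefficients in characteristic zero is \cite{Ma2}. In \cite[\S1.3]{Ma1} it is expected that the heart of $\MDM$ consists of semipure sheaves. Remark \ref{semi} shows that this cannot hold for a $t$-structure induced by the standard one.

\section{Definitions and preparation}

From now on a \emph{pair} may have a rational modulus, as in \cite{KoM}, and need not be proper. Morphisms are left proper admissible correspondences, so modifications are isomorphisms. The modulus of $\cX\otimes\cY$ is the sum of the two moduli, and that of $\cX\times\cY$ is their maximum. A smooth scheme is regarded as a pair with empty modulus. Put
\[
\cube^r=(\PP^1,r\infty),\qquad\cube=\cube^1,\qquad\cG=(\PP^1,0+\infty),
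\]
and let $x$ be the coordinate of $\cube^r$.

We recall some facts from \cite{KMSY1,KMSY3}. They extend to rational moduli because multiplying all moduli by a positive integer is fully faithful and respects covers and tensor products. A complex of presheaves with transfers on pairs is \emph{local} if it is cube invariant and satisfies Mayer--Vietoris for elementary Nisnevich squares. The local complexes form a tensor triangulated category $\cC$, with localization functor $L$. The objects $M(\cX)=L\Ztr(\cX)$ are compact generators, and $M(\cX)\otimes M(\cY)=M(\cX\otimes\cY)$. The localization for Mayer--Vietoris alone is
\[
L_\Nis F(\cX)=\colim_{\ol X'\to\ol X}R\Gamma_\Nis(\ol X',F),
\]
where $\ol X'$ runs over modifications. We write $N(M)=R\Hom(M,N)$, and $\Z(1)[2]$ is the reduced motive of $\PP^1$. Cones and colimits are formed in the dg enhancement.

A map is inverted by $L_\Nis$ if and only if it is a quasi-isomorphism at all \emph{points}, and $L_\Nis$ does not change values at points. A point is a cofiltered limit of pairs \'etale over modifications of a given pair, on which all covers and modifications split. By \cite[Proposition 3.4]{KeM1}, this means that its total space $\Spec O^+$ and its interior $\Spec O$ are henselian local, that $\mathfrak m_O\subset O^+$, and that $O^+/\mathfrak m_O$ is a henselian valuation ring of $K=O/\mathfrak m_O$. We denote the valuation by $v$.

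Call a complex $F$ \emph{continuous} if $\colim_mF(\ol X,D+mE)\simeq F(\ol X-|E|,D)$ for every pair of the form $(\ol X,D+E)$, with $D,E$ effective. If $\cX$ is proper, then $\Ztr(\cX)$ is continuous \cite[\S1.8]{KMSY1}.

\begin{lemma}\label{loc}
\begin{enumerate}
\item The functor $L$ is also defined for presheaves without transfers, and it commutes with forgetting transfers. It commutes with filtered colimits and identifies cube homotopic maps.
\item The category $\MDM$ is the localizing subcategory of $\cC$ generated by the proper pairs with integral modulus.
\item The functor $L$ preserves continuity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F^\square(\cX)$ be the kernel of evaluation at $0$ on $F(\cX\otimes\cube)$, and let $\Phi F$ be the cone of evaluation at $1$, $F^\square\to F$. The multiplication $\cube\otimes\cube\to\cube$ contracts $F^\square$. It also splits $(F^\square)^\square\to F^\square$, so that $F^\square\to(\Phi F)^\square$ is zero. Hence $L=\colim_m\Phi^mL_\Nis$, with or without transfers. This gives (1).

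By the same formula, $L$ commutes with restriction to integral moduli. So the integral version of $\cC$ embeds fully faithfully in $\cC$, and (2) follows from \cite[Theorem 5.2.2]{KMSY3}.

For (3) it suffices to treat $L_\Nis$. Both sides of the continuity map satisfy descent on pairs \'etale over modifications of $(\ol X,D+E)$, so we may compare them at points. Removing $E$ from a point localizes its valuation ring, and gives again a point. Thus the comparison is the continuity map of $F$ itself.
\end{proof}

We regard $\omega^\eff$ as the functor $\DM\to\cC$ which evaluates a local complex on interiors. It preserves sums and is right adjoint to $\omega_\eff:\cC\to\DM$.

\begin{lemma}\label{tame}
For a proper pair $(\ol X,D)$ we have $\omega^\eff M(X)=\colim_{\epsilon\to0}M(\ol X,\epsilon D)$.
\end{lemma}

\begin{proof}
Every finite correspondence is admissible for small $\epsilon$ \cite[Lemma 1.1.3]{KMSY1}. So the colimit is the localization of $\cY\mapsto\Ztr(X)(Y)$. Each term of the Suslin complex of this presheaf is cube homotopy equivalent to the presheaf itself. The Suslin complex agrees with $\omega^\eff M(X)$ at points, because $O$ is henselian local.
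\end{proof}

Put $\sA_r=M(\cube^r)/M(\{0\})$ for $r>0$. For $r\le1$ it is zero, by the homotopy $(t,x)\mapsto tx$. Multiplication on $\A^1$ makes $\sA_r$ a commutative ring in the triangulated category $\cC$, with unit the point $1$. The next lemma is essentially in \cite{KoM}.

\begin{lemma}\label{witt}
There is a ring homomorphism $\mathbb W_{<r}(k)\to\Hom(\Z,\sA_r)$ from the big Witt vectors with indices less than $r$, sending $[c]$ to the point $c$. Let $\sP_r$ be the summand cut out by the $p$-typical factor $W_{n(r)}(k)$. Then
\[
\sA_r\simeq\bigoplus_{m<r,\ p\nmid m}\sP_{r/m},
\]
and $p^{n(r)}$ kills $\sA_r$.
\end{lemma}

\begin{proof}
Send a point $c$ to the norm of $1-cu$. This identifies zero-cycles on $\A^1$, modulo the origin, with the ring of rational Witt vectors. Let $g,g'\in1+uk[u]$ agree modulo $u^{\lceil r\rceil}$. The reciprocal roots $x$ of $(1-t)g+tg'$ have poles of order at most $1/r$ times that of $t$. So they define a correspondence $\cube\to\cube^r$ joining $g$ to $g'$. This gives the homomorphism, and $p^{n(r)}=0$ in its source.

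For $p\nmid m$, the idempotent $e_m=V_m(1)/m$ acts by averaging over $x\mapsto\zeta x$ with $\zeta^m=1$. The map $x\mapsto x^m$ and its transpose identify $e_m\sA_r$ with $\sA_{r/m}$. The decomposition now follows from the usual decomposition of $\mathbb W_{<r}(k)$ by these idempotents.
\end{proof}

\section{Excision}

This section contains the two forms of excision that we need. For the first, compare \cite[\S1.3]{KMSY3}.

\begin{lemma}\label{minmax}
For two pairs $(\ol X,D_1)$ and $(\ol X,D_2)$, there is a distinguished triangle
\[
M(\max(D_1,D_2))\to M(D_1)\oplus M(D_2)\to M(\min(D_1,D_2))\xrightarrow{+}.
\]
Here the moduli are taken on the blow-up of $mD_1\cap mD_2$, for a sufficiently divisible $m$.
\end{lemma}

\begin{proof}
On the blow-up, $D_i=\min(D_1,D_2)+E_i$ with $E_1$ and $E_2$ disjoint. The assertion is trivial on any open set that misses one $E_i$. Apply Mayer--Vietoris.
\end{proof}

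Take $D_1=a\cdot0$ and $D_2=b\cdot\infty$ on $\PP^1$, with $a,b>0$. The map $\sA_b\to M(\PP^1)$ factors through $\sA_{\min(b,1)}=0$, and likewise for $a$. We obtain
\begin{equation}\label{line}
M(\PP^1,a\cdot0+b\cdot\infty)\simeq M(\cG)\oplus\sA_a\oplus\sA_b,\qquad M(\cG)\simeq\Z\oplus\Z(1)[1].
\end{equation}
For $a\le1$, both $\cX\times\cube^a$ and $\cX\otimes\cube^a$ contract to $\cX$. So the same triangle gives
\begin{equation}\label{prod}
M\bigl(\cX\times(\PP^1,a\cdot0+b\cdot\infty)\bigr)\simeq M(\cX)\otimes M(\cG)\qquad(0<a,b\le1),
\end{equation}
compatibly with changes of $a$ and $b$.

\begin{lemma}\label{etale}
Let $(\ol X,D+Z)$ be snc, where $Z$ is a smooth divisor with no component in $D$. Let $s\ge s'\ge0$. After replacing $\ol X$ by any sufficiently small open subset,
\[
\Cone\bigl(M(\ol X,D+sZ)\to M(\ol X,D+s'Z)\bigr)\simeq M(Z,D|_Z)\otimes\Cone\bigl(M(\cube^s)\to M(\cube^{s'})\bigr).
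\]
The same holds with $(\ol X-Z,D)$ and $\A^1$ in place of $(\ol X,D+sZ)$ and $\cube^s$.
\end{lemma}

\begin{proof}
Locally, $Z\subset\ol X$ and $Z\times\{\infty\}\subset Z\times\PP^1$ have a common \'etale neighbourhood, compatible with $D$ \cite[Lemma 8]{KS}. Now apply Nisnevich excision, as in \cite[\S3]{Ma1}.
\end{proof}

\section{Generators of the wild part}

Let $\cT\subset\cC$ be the localizing subcategory generated by the $\sA_r(q)$, or equivalently by the $\sP_r(q)$. We first show that $\cT$ is closed under tensor products. We then pass from affine space to its open subsets, and from these to all snc pairs.

\subsection{Toric surfaces}

\begin{prop}\label{toric}
We have $\cT\otimes\cT\subset\cT$ and $\cT\subset\MDM$.
\end{prop}

\begin{proof}
Let $\Pi\subset\Q^2$ be a convex polygon containing $0$, possibly degenerate. Put $h_\Pi(v)=\max_{a\in\Pi}(-v(x^a))$. If $0$ is an interior point, this piecewise linear function is a modulus on a complete toric surface, with interior $\Gm^2$. Choose one such function $h_0$. For general $\Pi$ define
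\[
\langle\Pi\rangle=\colim_{\epsilon\to0}M(\max(h_\Pi,\epsilon h_0)),\qquad
\langle\Pi\rangle'=\mathrm{fibre}(\langle\Pi\rangle\to\langle0\rangle).
\]
By cofinality these do not depend on $h_0$. For a primitive vector $e\in\Z^2$, let $r_e$ be maximal with $r_ee\in\Pi$. Only finitely many $r_e$ exceed $1$. We claim that the restrictions to the segments $[0,r_ee]$ induce an isomorphism
\begin{equation}\label{rays}
\langle\Pi\rangle'\simeq\bigoplus_{r_e>1}\langle[0,r_ee]\rangle'\simeq\bigoplus_{r_e>1}\sA_{r_e}\otimes M(\cG).
\end{equation}

First let $\Pi$ have vertices $0,r_1e_1,r_2e_2$, where $e_1,e_2$ is a basis of $\Z^2$ and $0\le r_2\le1$. Take $h_0$ from the convex hull of $\pm e_1,\pm e_2$. The pairs defining $\langle\Pi\rangle$ are then cartesian products of two lines. So \eqref{rays} follows from \eqref{line} and \eqref{prod}. This includes the case of a segment.

If $\Pi_1\cup\Pi_2$ is convex, then the union and the intersection have the functions $\max(h_{\Pi_1},h_{\Pi_2})$ and $\min(h_{\Pi_1},h_{\Pi_2})$. By Lemma \ref{minmax}, the claim for $\Pi_1$, $\Pi_2$ and $\Pi_1\cap\Pi_2$ implies it for $\Pi_1\cup\Pi_2$.

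For general $\Pi$, choose a smooth complete fan containing the axes and the rays through the vertices. Subdivide it until no two adjacent rays both have $r_e>1$. It cuts $\Pi$ into triangles of the type already treated. Glue these in angular order in the upper and in the lower half plane, and then glue the two halves. This proves \eqref{rays}.

Now take $\Pi=[-1,r]\times[-1,s]$. Then $\langle\Pi\rangle=M(\PP^1,0+r\infty)\otimes M(\PP^1,0+s\infty)$. So $\sA_r\otimes\sA_s$ is a summand of $\langle\Pi\rangle'\in\cT$. If $r=s$ is an integer, then $\langle\Pi\rangle'\in\MDM$, and the ray $e=(i,1)$ contributes the summand $\sA_{r/i}$.
\end{proof}

\subsection{Removing a divisor}

\begin{lemma}\label{shift}
Let $U$ be smooth, let $f\in\cO(U)$ be a non-zero-divisor, and let $r>1$, $s>0$. The natural map
\[
\sA_r\otimes M(U_f)\to\sA_r\otimes M(U,s\dv f)
\]
factors through the object $\sA_r\otimes M(U)$.
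\end{lemma}

\begin{proof}
Choose an integer $m\ge s$. Blow up the ideal $(1/x,f^m)$ on $U\times\PP^1$, and let $\alpha$ and $\beta$ be the pullbacks of $\{x=\infty\}$ and $\dv f$. Put $\ell=r\alpha-(rm-s)\beta$, and consider the moduli
\[
h'=\max(s\beta,\ell),\quad h=\max(\tfrac sm\alpha,\ell),\quad g'=\max(\tfrac sm\alpha,s\beta),\quad g=\tfrac sm\alpha .
\]
Where $\alpha\ge m\beta$ we have $h'=h\ge g'=g$. Where $\alpha\le m\beta$ we have $h'=g'\ge h=g$. Thus $h'=\max(h,g')$ and $g=\min(h,g')$. Since $s/m\le1$, the pairs with moduli $g'$ and $g$ contract to their sections $x=0$. Write $\wt M$ for the motive modulo this section. By Lemma \ref{minmax}, $\wt M(h')\to\wt M(h)$ is an isomorphism.

Since $h'=s\beta+r\max(0,\alpha-m\beta)$, the map $x\mapsto f^mx$ identifies the pair with modulus $h'$ with $\cube^r\otimes(U,s\dv f)$. Also $r\alpha\ge h$. We obtain a morphism
\[
\sA_r\otimes M(U)=\wt M(r\alpha)\to\wt M(h)\xleftarrow{\sim}\wt M(h')\simeq\sA_r\otimes M(U,s\dv f).
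\]
Over $U_f$ the moduli $r\alpha$, $h$ and $h'$ coincide. So the restriction of this morphism to $\sA_r\otimes M(U_f)$ is the natural map, composed with the automorphism $x\mapsto f^mx$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{prop}\label{detect}
Let $N\in\cC$ be continuous, with $N(\cT)=0$. Let $\cX=(\ol X,D)$ be snc. Then $N(\sA_r\otimes M(\cX))=0$ for all $r$. Moreover $N(\ol X,D')\simeq N(\ol X,D)$ whenever $D'\le D$ has the same support as $D$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the localizing subcategory of objects $M$ with $N(M\otimes\cT)=0$. By Proposition \ref{toric} it contains $\Z$, and it is stable under Tate twists and under tensoring with $\cT$. So it contains $M(\cube^s)^{\otimes d}$, and by continuity $M(\A^d)$. By Lemma \ref{shift} and continuity it contains the principal open subsets of $\A^d$. By Mayer--Vietoris it contains all open subsets.

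A sufficiently small open subset $U$ of a smooth scheme is a hypersurface in an open subset of an affine space. So $M(U)\otimes\Cone(M(\A^1)\to M(\PP^1))\in\mathcal S$, by Lemma \ref{etale}. Put $M'=M(U)\otimes\sA_r(q)$. Then the map
\[
N(M'\otimes M(\PP^1))\to N(M'\otimes M(\A^1))=N(M')\oplus\colim_sN(M'\otimes\sA_s)
\]
is an isomorphism. It factors through $N(M'\otimes M(\cube))=N(M')$, so the colimit is zero. For $s\ge r$, the unit and the multiplication $\sA_r\to\sA_r\otimes\sA_s\to\sA_r$ compose to the identity, compatibly in $s$. Hence the cohomology of $N(M')$ is a retract of that of the colimit, and vanishes. By Mayer--Vietoris, $\mathcal S$ contains all smooth schemes.

Now write the modulus of an snc pair as a combination of smooth divisors, and induct on their number. Lemma \ref{etale} with $s'=0$ shows that $\mathcal S$ contains all snc pairs. For $s'>0$, the cone in that lemma lies in $M(Z,D|_Z)\otimes\cT$, and so $N$ vanishes on it. This gives the last assertion.
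\end{proof}

\begin{cor}\label{modules}
Let $\phi:N\to N'$ be a morphism of continuous $\sA_r$-modules in the triangulated category $\cC$. If $\phi$ is an isomorphism on every $\sA_s(j)$, then it is an isomorphism on every snc pair.
\end{cor}

\begin{proof}
By Proposition \ref{detect}, applied to the cone, $\phi$ is an isomorphism on $\sA_r\otimes M(\cX)$. The action and the unit make $H^*N(\cX)$ a retract of $H^*N(\sA_r\otimes M(\cX))$, naturally in the module $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{etale}, the system in Lemma \ref{tame} is constant once all multiplicities are at most $1$. So we must consider the compact object $C=\Cone(M(\ol X,D)\to M(\ol X,\epsilon D))$ for small $\epsilon$. Since $\cT$ is generated by compact objects, there is a triangle $C'\to C\to N$ with $C'\in\cT$ and $N(\cT)=0$. By Lemma \ref{loc}(3), $N$ is continuous. Proposition \ref{detect} gives $N(C)=0$. Hence $N(N)=0$, so $N=0$ and $C\in\cT$. A compact object of $\cT$ lies in the thick subcategory spanned by the generators.
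\end{proof}

\section{Tubes}\label{s:tube}

We now express $\sA_r(q)/p$ through logarithmic forms on a disc around $x=\infty$, whose radius is prescribed by the modulus. By Lemma \ref{loc}(1) we may use presheaves without transfers on pairs. An \emph{equivalence} is a map inverted by $L$, and a presheaf is \emph{negligible} if $L$ kills it.

\subsection{Notation}
Fix $r>1$ and put $u=1/x$. For a pair $\cY=(\ol Y,D)$, let
\[
S=\bigoplus_{a\ge0}S_au^a\subset\cO(Y)[u],\qquad I=\bigoplus_{a>0}S_au^a,
\]
where $S_a$ consists of the functions whose poles on the normalization of $\ol Y$ are bounded by $aD/r$. Let $S^h$ be the henselization of $S$ along $I$. Let $T(\cY)$ and $T^h(\cY)$ be the pullbacks of $\Spec(1+I)^{-1}S$ and $\Spec S^h$ along $Y\times\A^1_u\to\Spec S$. They are pro-systems of \'etale $Y\times\A^1$-schemes. The open subsets of their terms which are dense in every fibre over $Y$ form pro-systems $\eta(\cY)$ and $\eta^h(\cY)$. All four are functorial in $\cY$.

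For a presheaf $E$ on smooth schemes, $E(T)$ denotes the presheaf $\cY\mapsto E(T(\cY))$, and $\wt E(T)$ is the kernel of restriction to $u=0$. Through the map $T(\cY\otimes\cube)\to T(\cY)\times\A^1$, an $\A^1$-homotopy gives a cube homotopy. The same applies to the other three systems.

At a point $(O^+,O)$, call a closed point $c\in\PP^1_K$ \emph{inner} if $v(u(c))>v(D)/r$, and \emph{outer} otherwise. A closed subscheme of $\PP^1_O$ finite over $O$ is a disjoint union of local schemes. So it splits into an inner and an outer part, according to the closed points. The outer correspondences are exactly those admissible for $\cube^r$.

\begin{lemma}\label{tube}
At every point the following hold.
\begin{enumerate}
\item $T$ is the complement in $\PP^1_O$ of all outer finite subschemes.
\item $T^h\to T$ is an isomorphism over every inner finite subscheme $W$. The schemes $\eta$ and $\eta^h$ are the complements of all such $W$ in $T$ and $T^h$, and they are local.
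\item A homotopy invariant presheaf with transfers $F$ with $F_\Nis=0$ vanishes on $T$, $\eta$ and $\eta^h$.
\end{enumerate}
Consequently, $E\mapsto LE(T)$ inverts the maps of bounded above complexes of presheaves with transfers that become isomorphisms in $\DM$. So do $E\mapsto LE(\eta)$ and $E\mapsto LE(\eta^h)$.
\end{lemma}

\begin{proof}
By the Newton polygon, $1+I$ consists of the polynomials with constant term $1$ whose reductions have only outer roots. This proves (1).

For (2) we may assume that $W=\Spec O[u]/(P)$, with $P$ monic. Let $S'$ be the image of $S$ in $O[u]/(P)$. The characteristic polynomial of a homogeneous element of $I$ has its lower coefficients in the maximal ideal of $O^+$. So $S'$ is integral over $O^+$, and $(S',IS')$ is a henselian pair. Thus $S^h\otimes_SS'=S'$, which gives the first assertion.

The ring $S^h$ is local. The set $\mathfrak m_O[u]$ is an ideal of both $S$ and $O[u]$, and it maps into the maximal ideal of $S^h$. So every point of $T^h$ specializes into the fibre $T^h_K$. This fibre is irreducible, because $S/\mathfrak m_O[u]$ is a normal domain and hence so is its henselization. Suppose that $y\in T^h$ does not specialize to the generic point of $T^h_K$. Then its closure meets $T^h_K$ in an isolated inner point $c$. In the henselization at $c$ this closure is finite over $O$, so $y$ lies on some $W$. Hence the complement of all $W$ is the local scheme at the generic point of $T^h_K$, and it equals $\eta^h$. The same argument applies to $T$.

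In (3), vanishing on $\eta$ and $\eta^h$ follows from \cite[Proposition 11.1]{MVW}. Let $Z$ be an outer finite subscheme containing $u=\infty$, and let $W$ be inner. Then $(\PP^1_O,Z,W)$ is a standard triple. It is split, because the diagonal of $\A^1_O$ is a principal divisor. By \cite[Proposition 11.15]{MVW}, $F(\PP^1_O-Z)\to F(\PP^1_O-Z-W)$ is injective. Hence $F(T)\subset F(\eta)=0$.

Finally, $E(T)\to(C_*E)(T)$ is an equivalence, where $C_*$ is the Suslin complex. If $E$ is zero in $\DM$, then (3) applies to the cohomology presheaves of $C_*E$ \cite[Lectures 13--14]{MVW}. The cases of $\eta$ and $\eta^h$ are identical.
\end{proof}

\subsection{A moving lemma}
Let $X$ be smooth. Let $\Psi(X)(\cY)$ be the group of finite correspondences $Y\to\A^1_x\times X$ whose components satisfy the modulus condition for $\cube^r$, modulo those supported on $x=0$. No condition is imposed in the direction of $X$. Let $z$ be the coordinate on a further copy of $\Gm\subset\A^1$.

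\begin{prop}\label{dual}
Let $E=\Ztr(X\times\Gm)/\Ztr(X\times\{1\})$. The formula $z=1-xu$ defines an equivalence $\kappa:\Psi(X)\to\wt E(T)$. The presheaves $E(\eta)$ and $E(\eta^h)$ are negligible.
\end{prop}

\begin{proof}
Consider the presheaves $F=\Ztr(X\times\A^1_z)/\Ztr(X\times\Gm)$ and $F'=\ker(F(T)\to F(\eta))$.

The cycles below are families of curves over $Y$, and $u$ is nonconstant on every component of a geometric fibre. Say that a cycle has \emph{degree $<N$} if $(u,z)$ maps every such component into a plane curve of degree less than $N$. This condition is stable under base change. Every cycle satisfies it for some $N$, since the family is of finite type.

\emph{Step 1: $F(T)/F'$, $F(\eta)$ and $F(\eta^h)$ are negligible.} Each is a presheaf of finite correspondences to $X\times\A^1$, modulo those with no fibre component in $z=0$. On cycles of degree $<N$, apply the translation $z\mapsto z+tu^N$. For $t\ne0$, the translate has no fibre component in $z=0$, because the irreducible curve $z=-tu^N$ has degree $N$. So the homotopy passes to the quotient, and joins the inclusion of the part of degree $<N$ to zero. Now take the colimit over $N$. Since $F\simeq E[1]$ in $\DM$, Lemma \ref{tube} gives the second assertion of the proposition.

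\emph{Step 2: germs.} Let $\Lambda_0(Y)\subset F_\Nis(Y\times\A^1_u)$ consist of the sections with support finite over $Y$. On a henselian local scheme, $F$ is free on the elementary correspondences that meet $z=0$. Therefore, locally on $Y$, a section of $\Lambda_0$ is a germ of the following kind. Its \emph{centre} is a closed subset of $Y\times X\times\A^1_u\times\{0\}$, finite over $Y$. On an \'etale neighbourhood of the centre in $Y\times X\times\A^1_u\times\A^1_z$ we are given a cycle. Its components are quasi-finite and dominant over $Y\times\A^1_u$, and it meets $z=0$ in the centre.

Put $J_0=\Ztr(X\times\A^1_u)$. Intersection with $z=0$ gives a map $\rho:\Lambda_0\to J_0$. It has the section $\iota(\alpha)=\{u-u_\alpha=z\}$, where $u_\alpha$ is the $u$-coordinate on $\alpha$. For a germ $\gamma$ of degree $<N$, with $N\ge2$, consider three families parametrized by $t\in\A^1$:
\begin{enumerate}
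\item[(a)] the pullback of $\gamma$ under $(u,z)\mapsto(u-tz^N,z)$;
\item[(b)] the pullback of $\gamma$ under $(u,z)\mapsto(u-z^N,tz)$;
\item[(c)] the cycle $\{u-u_\alpha=tz^N+(1-t)z\}$, where $\alpha=\rho(\gamma)$.
\end{enumerate}
The two substitutions fix $z=0$ pointwise, so the centre does not move. The families are quasi-finite over $Y\times\A^1_t\times\A^1_u$. For (a) and (b) at $t\ne0$, this holds because no fibre component of $\gamma$ lies on a curve $u+cz^N=c'$ with $c\ne0$. At $t=0$, family (a) is $\gamma$ and family (b) is $\{u-u_\alpha=z^N\}$. In (c) the polynomial in $z$ is never constant. In particular the pullbacks are proper intersections, so they are additive and commute with base change. Together the three families join $\gamma$ to $\iota\rho(\gamma)$.

Let $\Lambda$ and $J$ be the quotients of $\Lambda_0$ and $J_0$, as sheaves on pairs, by the sections with outer centre. The homotopies descend to these quotients. Passing to the colimit over $N$, we see that $\iota:J\to\Lambda$ is an equivalence with inverse $\rho$. By Lemma \ref{tube}(1),(2), $\Lambda$ agrees at points with $\ker(F_\Nis(T)\to F_\Nis(\eta))$.

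\emph{Step 3: conclusion.} The formula for $\iota$ defines a finite correspondence. So, after sheafification, we have maps
\[
J\xrightarrow{\iota}F'\to\Lambda\to F_\Nis(T).
\]
The composite of the first two is an equivalence by Step 2. The composite of the last two is an equivalence by Step 1 and Lemma \ref{tube}. Hence all three are equivalences, and so is $\iota:J\to F(T)$.

Restriction to $u=0$ maps $J$ onto $F_\Nis$. Its kernel $J'$ is the quotient of $\Ztr(X\times\A^1_x)$ by the outer correspondences. Thus $\iota:J'\to\wt F(T)$ is an equivalence. The formula $z=1-xu$ gives a second map $\kappa':J'\to F'\cap\wt F(T)$, and $\rho\kappa'=\rho\iota$. So $\kappa'$ and $\iota$ agree after applying $L$ as maps to $F(T)$, and hence as maps to its direct summand $\wt F(T)$.

Put $E'=\Ztr(X\times\A^1_z)/\Ztr(X\times\{1\})$. The same formula maps the first of the following exact sequences to the second:
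\begin{gather*}
0\to\Psi(X)\to\Ztr(X\times\A^1_x)/\Ztr(X\times\{0\})\to J'\to0,\\
0\to\wt E(T)\to\wt E'(T)\to\wt F(T)\to0.
\end{gather*}
The middle terms are contractible, so $\kappa$ is an equivalence.
\end{proof}

Let $\Psi_q$ be the reduced summand of $\Psi(\Gm^q)$, and let $y_1,\dots,y_q$ be the coordinates of $\Gm^q$. Let $\nu^j\subset\Omega^j$ be the sheaf of closed forms fixed by the Cartier operator $C$. We use the theorems of Bloch--Kato--Gabber and Geisser--Levine \cite{BK,GL}: over a field, $\nu^j$ is generated by $\dlog$ symbols; and $\dlog y_1\cdots\dlog y_j$ defines an isomorphism $\Z/p(j)[j]\simeq\nu^j$ of complexes of Nisnevich sheaves on smooth schemes.

\begin{cor}\label{modp}
The natural map $\sA_r(q)[q]\to L\Psi_q$ is an isomorphism. After forgetting transfers, the form $\dlog(1-xu)\dlog y_1\cdots\dlog y_q$ induces an isomorphism
\[
\sA_r(q)[q]/p\simeq L\,\wt\nu^{q+1}(T^h).
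\]
\end{cor}

\begin{proof}
The map $\sA_r\otimes M(\cX)\to L\Psi(X)$ is natural for bounded complexes of pairs. By Proposition \ref{dual} and Lemma \ref{tube}, its target also satisfies Mayer--Vietoris and cube invariance in $\cX$. It is an isomorphism, by definition, when $\cX$ is proper with empty modulus. By the triangle that gave \eqref{line}, it is an isomorphism for $\cG^{\otimes q}$. This is the first assertion.

Put $\nu=\nu^{q+1}$. Proposition \ref{dual} and Lemma \ref{tube} now give $\sA_r(q)[q]/p\simeq L\wt\nu(T)$, and they show that $\nu(\eta)$ and $\nu(\eta^h)$ are negligible. At a point, Lemma \ref{tube}(2) and excision give maps
\[
\nu(\eta)/\nu(T)\to\nu(\eta^h)/\nu(T^h)\hookrightarrow\colim_WH^1_W(T,\nu).
\]
The presheaf $H^1_\Nis(-,\nu)$ is homotopy invariant \cite[Theorem 13.8]{MVW}, so $H^1(T,\nu)=0$ by Lemma \ref{tube}(3). Hence the composite is bijective, and so is the first map. Thus $\nu(T)\to\nu(T^h)$ is an equivalence.
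\end{proof}

\section{Construction of the comparison map}\label{s:map}

In Sections \ref{s:map}--\ref{s:app} we assume (RS). It then suffices to define sheaves on snc pairs.

\subsection{De Rham--Witt forms with modulus}

\begin{defn}\label{drw}
Let $(\ol Y,D)$ be snc and let $\lambda>0$ be rational. Let $W_n\cO(\lambda D)$ be the sheaf of Witt vectors $(f_0,\dots,f_{n-1})$ with $f_l\in\cO(\lfloor p^l\lambda D\rfloor)$. Inside the direct image of $W_n\Omega^j_Y$, put
\[
W_n\Omega^j_\lambda=W_n\cO(\lambda D)\cdot W_n\Omega^j(\log D)+dW_n\cO(\lambda D)\cdot W_n\Omega^{j-1}(\log D).
\]
For $n=1$ this is $\Omega^j_\lambda=\Omega^j(\log D)(\lfloor\lambda D\rfloor)$.
\end{defn}

A \emph{chart} is an affine pair with an \'etale map to $\A^e\times\Gm^{d-e}$, such that $D=\sum_{i\le e}m_i\dv(y_i)$ with all $m_i>0$. The de Rham--Witt complex of the torus is graded by weights $w\in p^{1-n}\Z^d$ \cite[I.2]{Il}. If $w$ has denominator $p^l$, the part of weight $w$ is spanned over $W(k)$ by the products of $V^l[y^{p^lw}]$ and $dV^l[y^{p^lw}]$ with forms $\dlog y_i$. So on a chart, $W_n\Omega^j_\lambda$ is the \'etale base change of the sum of the parts with $w_i\ge-\lambda m_i$ for all $i\le e$.

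The structure theorem \cite[I.3.9]{Il} and the higher Cartier isomorphism \cite[III.1.4]{IR} are homogeneous for the weights and compatible with \'etale base change. They therefore give
\begin{gather}
0\to\Omega^j_{p^l\lambda}/B_l\to\gr^lW_n\Omega^j_\lambda\to\Omega^{j-1}_{p^l\lambda}/Z_l\to0\qquad(0\le l<n),\label{gr}\\
C^{-n}:W_n\Omega^j_\lambda\xrightarrow{\sim}\mathcal H^j(W_n\Omega^\bullet_{p^n\lambda}).\label{cartier}
\end{gather}
Here $B_l$ and $Z_l$ are the usual iterated boundaries and cycles. We write $B^j$ and $Z^j$ for the ordinary boundaries and cycles of a complex.

\begin{remark}\label{built}
In $\Omega^\bullet_\mu$ we have $B^0=0$, $Z^j/B^j=\Omega^j_{\mu/p}$ and $B^{j+1}=\Omega^j_\mu/Z^j$. By induction, the $B^j$ and $Z^j$ are obtained from sheaves $\Omega^i_{\mu'}$ with $\mu'\le\mu$ by extensions and cokernels of monomorphisms. The sheaves $B_l$ and $\Omega/Z_l$ are iterated extensions of boundaries. By \eqref{gr}, the same description holds for $W_n\Omega^j_\lambda$, with $\mu=p^{n-1}\lambda$.
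\end{remark}

The next lemma is a variant of results in \cite{KeM2,Ko,Sh}. We include a proof for our normalization.

\begin{lemma}\label{sheaves}
\begin{enumerate}
\item The $W_n\Omega^j_\lambda$ are continuous sheaves with transfers on pairs.
\item If $\lambda\ge1$, then $W_n\Omega^j_\lambda$ is negligible.
\item If $p^{n-1}\lambda<1$, then $LW_n\Omega^j_\lambda(\cY)=R\Gamma(\ol Y,W_n\Omega^j_\lambda)$ for every snc pair $\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On smooth schemes, $W_n\Omega^j$ has transfers compatible with $F$, $V$, $d$, restriction and external products \cite[Appendix B]{KSY}. Generically, a correspondence acts by a pullback followed by a trace. Pullbacks preserve the pole condition by Definition \ref{drw}. By the description in weights, this condition can be tested at the generic points of the modulus.

So consider a finite surjection of smooth schemes near the generic point of a smooth divisor $y=0$, with $\lambda D=\mu\dv(y)$ on both. Let $\omega$ satisfy the pole condition upstairs. Choose $c/m>\mu$ with $p\nmid m$, adjoin $z=y^{1/m}$ to both schemes, and normalize. This base change is \'etale on the interiors, so it commutes with the trace. The form $[z]^c\omega$ has positive weights along $z=0$, and is therefore regular. So its trace $[z]^c\operatorname{Tr}\omega$ is regular, and $\operatorname{Tr}\omega$ has weights at least $-c/m$ along $y=0$. The weights are discrete, so we conclude by letting $c/m$ decrease to $\mu$. Continuity is clear, since $\lambda>0$.

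(2) Multiplication by $[t]$ is a cube homotopy from zero to the identity.

(3) By Remark \ref{built} we may take $n=1$. By (RS), it suffices to show that the cohomology is invariant under $-\otimes\cube$ and under the blow-ups in (RS). Since $\lfloor\lambda\rfloor=0$, the sheaf on $\cY\otimes\cube$ is $\Omega^j_\lambda\boxtimes\cO\oplus\Omega^{j-1}_\lambda\boxtimes\cO(-1)$. This gives cube invariance.

Let $\pi$ be the blow-up of $y_1=\dots=y_c=0$, with exceptional divisor $E$. We allow logarithmic poles along any union $\Delta\supset|D|$ of coordinate hyperplanes that contains $y_1=0$. Suppose first that $\Delta$ contains all $y_i=0$ with $i\le c$. Then $\Omega^j(\log\Delta)$ pulls back to the logarithmic forms on the blow-up, and $\lfloor\lambda\pi^*D\rfloor=\pi^*\lfloor\lambda D\rfloor+aE$ with $0\le a<c$. We conclude from $R\pi_*\cO(aE)=\cO$. Otherwise, add a missing hyperplane to $\Delta$. Compare the residue sequences along it and along its strict transform, and induct on the number of missing hyperplanes.
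\end{proof}

Fix $r>1$, and put $n=n(r)$ and $\cK=W_n\Omega^\bullet_{p^n/r}$. The terms of $\cK$ are negligible, because $p^n/r\ge1$. So $Z^q\cK[-q]\to\tau_{\le q}\cK$ is an equivalence. On the other hand $\mathcal H^j\cK=W_n\Omega^j_{1/r}$ by \eqref{cartier}, and $p^{n-1}/r<1$. Hence
\begin{equation}\label{target}
L\tau_{\le q}\cK(\cY)=R\Gamma(\ol Y,\tau_{\le q}\cK)\qquad\text{for snc }\cY.
\end{equation}

The form $[x]^{p^n}\dlog y_1\cdots\dlog y_q$ is closed. By the proof of Lemma \ref{sheaves}(1), pulling it back along correspondences defines a map $\Psi_q\to Z^q\cK$. Under \eqref{cartier}, its class in $\mathcal H^q\cK$ is $[x]\dlog y_1\cdots\dlog y_q$. We obtain the \emph{comparison map}
\[
\theta:\sA_r(q)\to L\tau_{\le q}\cK .
\]
External products give pairings $\tau_{\le q}\cK\otimes\tau_{\le q'}\cK\to\tau_{\le q+q'}\cK$. The map $\theta$ is multiplicative, since $[xx']=[x][x']$. On $\mathbb W_{<r}(k)$ it induces the projection to $W_n(k)$, so it factors through $\sP_r(q)$.

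\subsection{The filtration on the tube}
For an integer $a\ge1$, consider the complex of forms
\[
K_a=u^a\bigl(\Omega^\bullet_{a/r}\oplus\dlog u\wedge\Omega^{\bullet-1}_{a/r}\bigr).
\]
It is acyclic if $p\nmid a$. If $p\mid a$, the Cartier operator identifies $\mathcal H^j(K_a)$ with $K^j_{a/p}$.

\begin{prop}\label{fil}
The sheaf associated with $\wt\nu^{q+1}(T^h)$ has a decreasing filtration $\Fil^a$, $a\ge1$, by order in $u$, with $\gr^a=B^{q+1}K_a$. For $a\ge pr$, the sheaf $\Fil^a$ is negligible. For snc $\cY$,
\[
L\gr^a(\cY)=\begin{cases}R\Gamma(\ol Y,B^{q+1}K_a)&\text{if }a<r,\\
R\Gamma(\ol Y,\tau_{\le q}K_a)[q+1]&\text{if }r\le a<pr.\end{cases}
\]
\end{prop}

\begin{proof}
Work on a chart. Then $S$ is \'etale over the normal toric algebra of the monoid
\[
\{(w,a)\in\Z^d\times\Z_{\ge0}:w_i\ge-am_i/r\text{ for }i\le e\}.
\]
For $a>0$, let $I_a\subset S^h$ be the ideal generated by the elements of $S$ of degree at least $a$. Put
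\[
K^j_{\ge a}=I_a\otimes{\textstyle\bigwedge^j}(\dlog y_1,\dots,\dlog y_d,\dlog u).
\]
These are complexes of forms on $T^h$, and $K_{\ge a}/K_{\ge a+1}=K_a$ for integers $a$. We have $C:\mathcal H^j(K_{\ge a})\simeq K^j_{\ge a/p}$. Indeed, this holds weight by weight on the toric algebra, and it persists under ind-\'etale base change because $d$ is linear over Frobenius.

A section of $\nu^{q+1}(T^h)$ is generically a sum of symbols. So it has logarithmic poles at the generic points of the toric divisors. Since $S^h$ is normal, its coefficients in the basis above lie in $S^h$. If the section restricts to zero on $u=0$, they lie in $I_1$. Thus $\wt\nu^{q+1}(T^h)=\Fil^1$, where $\Fil^a$ is defined by the sequence
\[
0\to\Fil^a\to Z^{q+1}K_{\ge a}\xrightarrow{C-1}K^{q+1}_{\ge a/p}\to0 .
\]
The last map is onto. In fact, for $f\in I_{a/p}$, Hensel's lemma gives $g\in I_{a/p}$ with $g-g^p=f$, and $C-1$ sends $g^p$ times a basis form to $f$ times that form. On graded pieces, $C-1$ becomes $C:Z^{q+1}K_a\to K^{q+1}_{a/p}$, with zero target if $p\nmid a$. Hence $\gr^a=B^{q+1}K_a$.

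For $a\ge r$, multiplication by $t$ contracts each $K^j_{\ge a}$. For $a\ge pr$, the induction in Remark \ref{built} then shows that all $Z^jK_{\ge a}$ are negligible. So $\Fil^a$ is negligible.

The formula for $a<r$ follows from the same induction and Lemma \ref{sheaves}(3). For $a\ge r$, the complex $K^0_a\to\dots\to K^q_a$ is negligible. It contains $\tau_{\le q}K_a$, with quotient $B^{q+1}K_a[-q]$. If $a<pr$, then Lemma \ref{sheaves}(3) applies to the cohomology sheaves of $K_a$. This gives the second formula.
\end{proof}

\begin{lemma}\label{bott}
There is a class $\sigma\in\Hom(\Z,\sP_r(1))$ with $\theta(\sigma)=1\in W_n(k)$.
\end{lemma}

\begin{proof}
Take $q=1$ and evaluate on $\Spec k$. By Proposition \ref{fil}, $L\gr^a(k)$ is zero for $a<r$, and lies in negative degrees otherwise. By Corollary \ref{modp}, the group $\Hom(\Z,\sA_r(1)[1])$ is $p$-divisible, and hence zero. So $\Hom(\Z,\sA_r(1))$ maps onto $H^{-1}L\Fil^1(k)$.

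Let $a=p^n$. Taking the coefficient of $u^a\dlog u$ defines a map $c:\Fil^1\to Z^1\Omega^\bullet_{a/r}$. Since
\[
\dlog(1-xu)\dlog y=-\sum_{b\ge1}x^bu^b(\dlog u+\dlog x)\dlog y,
\]
the map $-c\kappa$ is the reduction of $\theta$ from $W_n\Omega$ to $\Omega$. On $\Fil^a$, the map $c$ factors as $\gr^a=B^2K_a\to B^1\Omega^\bullet_{a/r}\subset Z^1\Omega^\bullet_{a/r}$. After applying $L$ this becomes
\[
(\tau_{\le1}K_a)[2]\to(\tau_{\le0}\Omega^\bullet_{a/r})[1]\to(\tau_{\le1}\Omega^\bullet_{a/r})[1].
\]
In degree $-1$ over $k$, it sends $u^a\dlog u$ to $\pm1$. This class lifts to $H^{-1}L\Fil^a(k)$, since $H^0L\Fil^{a+1}(k)=0$. Hence $\theta$ sends some element of $\Hom(\Z,\sA_r(1))$ to a unit of $W_n(k)$. Project this element to $\sP_r(1)$ and rescale it.
\end{proof}

\section{Proof of the main theorems}

Fix $r,s>1$ and $q,j\ge0$. Put
\[
n=n(r),\qquad m=q-j,\qquad\beta=\lfloor p^{n-1}s/r\rfloor,\qquad H^i=\Hom(\sA_s(j),\sP_r(q)[i]).
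\]
The $H^i$ are $W_n(k)$-modules. The object $\sA_s(j)[j]$ is the reduced summand of the motive of $\cY=\cube^s\otimes\cG^{\otimes j}$, whose coordinates we call $t,y_1,\dots,y_j$. On $\cY$, each $\Omega^i_\mu$ is a sum of line bundles with all degrees at least $-1$, so it has no higher cohomology. By Remark \ref{built}, neither do the sheaves $W_n\Omega^i_{1/r}$ and $B^iK_a$.

\begin{lemma}\label{bound}
The total length of $\bigoplus_i(H^i/p\oplus H^i[p])$ is zero if $m<0$, at most $2\beta$ if $m=0$, and at most $4\beta$ if $m\ge1$.
\end{lemma}

\begin{proof}
The map $\Z[k^\times]\to W_n(k)$ is onto, so we may compute lengths over $\Z[k^\times]$. The number in question is then the total length of the cohomology of $\sP_r(q)/p$ on $\sA_s(j)$. We bound it with Corollary \ref{modp} and Proposition \ref{fil}.

Under $\kappa$, the substitution $x\mapsto cx$ corresponds to $u\mapsto cu$. So for a prime $\ell\ne p$, the idempotent $e_\ell$ acts on $\gr^a$ by $1$ if $\ell\mid a$, and by $0$ otherwise. Hence only $a=1,p,\dots,p^n$ contribute to $\sP_r$. On these pieces $c\in k^\times$ acts by $c^a$. As $k$ is perfect, their lengths are their dimensions over $k$.

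For $a<r$, the reduced part of $\Gamma(\cY,K_a)$ is
\[
\bigoplus_{1\le b\le as/r}u^at^b\,{\textstyle\bigwedge}(\dlog u,\dlog t)\wedge\dlog y_1\cdots\dlog y_j,
\]
and the differential is multiplication by $a\dlog u+b\dlog t$. If $m\in\{0,1\}$, the boundaries of degree $q+1$ have one dimension for each $b$ with $p\nmid\gcd(a,b)$. For other $m$ they vanish. As $a$ runs through $1,p,\dots,p^{n-1}$, the corresponding fractions $b/a$ run through the $\beta$ elements of $p^{1-n}\Z\cap(0,s/r]$.

For $a=p^n$, the cohomology of $L\gr^a$ is the part of degree at most $q$ of the displayed space for $p^{n-1}$. Its dimension is $0$, $\beta$, $3\beta$ or $4\beta$, according as $m<0$, $m=0$, $m=1$ or $m\ge2$. Adding the two contributions gives the bound.
\end{proof}

Let $E^i$ be the sum of the parts of $W_n\Omega^i_{k[t]}$ of weight $0<w\le s/r$. For $i=0,1$ it is a sum of $\beta$ cyclic modules. If $w=b/p^l$ in lowest terms, the part of weight $w$ is isomorphic to $W_{n-l}(k)$. For $i=0$ it is generated by $V^l[t^b]$. For $i=1$ it is generated by $dV^l[t^b]$ if $l>0$, and by $[t^b]\dlog t$ if $l=0$.

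\begin{prop}\label{hom}
The map $\theta$ induces isomorphisms
\[
H^i\simeq\Hom(\sA_s(j),L\tau_{\le q}\cK[i])=\begin{cases}E^i&\text{if }0\le i\le\min(1,m),\\0&\text{otherwise.}\end{cases}
\]
They are compatible with the Tate twist $(j,q)\mapsto(j+1,q+1)$.
\end{prop}

\begin{proof}
By \eqref{target}, the middle group is the reduced part of $\Gamma(\cY,W_n\Omega^{i+j}_{1/r})$ if $i\le m$, and it is zero otherwise. The weights in the variables $y_1,\dots,y_j$ have absolute value at most $1/r<p^{1-n}$, so they vanish. Hence this reduced part is $E^i\cdot\dlog y_1\cdots\dlog y_j$. Compatibility with twists follows from the multiplicativity of $\theta$.

We now lift the generators, first for $j=0$ and $q=i$. For $w=b/p^l\le s/r$, consider
\[
f_w:\sA_s\to\sA_{r/p^l}\to\sA_r,
\]
given by $t\mapsto t^b$ followed by the transpose of $x\mapsto x^{p^l}$. We have $\theta(f_w)=V^l[t^b]$. By Lemma \ref{witt}, applied to the middle object, $p^{n-l}f_w=0$.

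The diagonal $x\mapsto(x,x)$ is a section of $\Psi_1$ over $(\PP^1,0+r\infty)$. By \eqref{line} and Corollary \ref{modp}, it gives a morphism $\delta:\sA_r\to\sA_r(1)[1]$ with $\theta(\delta)=d[x]$. So $\theta(\delta f_w)=dV^l[t^b]$, and $p^{n-l}$ kills $\delta f_w$. For $l=0$, the map $t\mapsto(t^b,t)$ lifts $[t^b]\dlog t$ in the same way.

In general, project these lifts to $\sP_r$, multiply them by $\sigma^{m-i}$, and twist by $\Z(j)$. Each generator of $E^i$ then has a lift with the same annihilator. Therefore $H^i\to E^i$ is split surjective for $0\le i\le\min(1,m)$. These summands already attain the bound of Lemma \ref{bound}. So the complementary summands, and the $H^i$ in the remaining degrees, are $p$-divisible. Since $p^n$ kills them, they vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The map $\theta:\sP_r(q)\to L\tau_{\le q}\cK$ is a morphism of $\sA_r$-modules. Both are continuous, by Lemmas \ref{loc}(3) and \ref{sheaves}(1). By Proposition \ref{hom} and Corollary \ref{modules}, it is an isomorphism on snc pairs. By (RS) it is an isomorphism. The formula for the morphism groups is \eqref{target}.
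\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A} and (RS), the fibre of $M\to\omega^\eff\omega_\eff M$ lies in $\cT$ for the generators of $\MDM$, and hence for all $M$. Since $\omega_\eff\sA_r=0$, we get $\ker\omega_\eff=\cT$.

The idempotent $e_\ell$ of $\sA_s$ projects $E^i$ onto the weights whose numerator is divisible by $\ell$. So the summand $\sP_s$ corresponds to the weights that are integral powers of $p$. The map $a\mapsto a([t])$ identifies $R^i(s,r)$ with this part of $E^i$, as one sees on the generators listed above. Now (1) follows from Proposition \ref{hom}. The assertion about $\sigma$ in (2) follows from the proof of that proposition.

Let $f:\sP_s(j)[j]\to\sP_r(q)[q]$ correspond to $a\in R^{q-j}(s,r)$. By Theorem \ref{B}, it induces a map $W_{n(s)}\Omega^j\to W_{n(r)}\Omega^q$ between the top cohomology sheaves on smooth schemes. The operator $a$ also defines such a map, by the bound on its weights. Both maps commute with transfers, and they agree on $[t]\dlog y_1\cdots\dlog y_j$. So they agree on every pullback of this form along a finite correspondence. By the proof of Proposition \ref{hom}, the class of any morphism $\sP_{s'}(j')[j']\to\sP_s(j)[j]$, restricted to the torus, is such a pullback. Hence composition with $f$ is multiplication by $a$.

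Finally, $\cT\simeq D(\mathcal E)$ by the recognition theorem for categories with a set of compact generators \cite[\S4]{Ke}. By (1), $H^i\mathcal E=0$ for $i>0$. So truncation of dg modules defines a nondegenerate $t$-structure, whose heart is the category of $H^0\mathcal E$-modules. Parts (1) and (2) describe $H^0\mathcal E$.
\end{proof}

\section{Applications}\label{s:app}

\begin{proof}[Proof of Corollary \ref{D}]
(1) We must show that $N\to\underline{\Hom}(\Z(1),N(1))$ is an isomorphism for $N\in\MDM$. Both sides commute with sums. So it suffices to treat $N=\sP_r(q)$ and $N=M(\ol X,D)$, where the pair is proper and snc with $D$ reduced.

In the first case the map is $\sA_r$-linear, and both sides are continuous. We conclude by Proposition \ref{hom} and Corollary \ref{modules}. In the second case, the proof of Theorem \ref{A} (or \cite[Theorem 7.1]{Ma1}) applies to $\ol X$ and to $\ol X\times\PP^1$. It gives $N=\omega^\eff M(X)$ and $N(1)=\omega^\eff(M(X)(1))$. By adjunction we are reduced to Voevodsky's theorem that the Tate twist is fully faithful on $\DM$ \cite{Vo}.

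(2) We may assume that both pairs are snc. Let $C$ be the fibre of $M(\cY)\to\omega^\eff M(Y)$. It suffices to show that $\bigoplus_i\Hom(M(\cX),C[i])$ is a finite $p$-group. By Theorem \ref{A} we may replace $C$ by $\sP_r(q)$. By Theorem \ref{B} and Remark \ref{built}, the assertion follows from the finiteness of coherent cohomology on $\ol X$.
\end{proof}

\begin{remark}\label{crys}
Let $(\ol X,D)$ be snc with $D$ reduced. Since $1/r<p^{1-n}$, we have $W_n\Omega^j_{1/r}=W_n\Omega^j(\log D)$. By the Cartier isomorphism, $W_n\Omega^\bullet(\log D)\to\cK$ is then a quasi-isomorphism. The former complex computes log crystalline cohomology \cite{HK}. So there is a natural map
\[
\Hom(M(\ol X,D),\sP_r(q)[i])\to H^i_{\mathrm{crys}}((\ol X,D)/W_n(k)).
\]
It is bijective for $i\le q$ and injective for $i=q+1$. If $q\ge\dim\ol X$, it is bijective for all $i$.
\end{remark}

\begin{remark}\label{semi}
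Let $1<r<s\le p$. By Theorem \ref{B}, the cone of the natural map $\sP_s\to\sP_r$ is the sheaf $\cO(\lfloor D/r\rfloor)/\cO(\lfloor D/s\rfloor)$. This is a nonzero object of $\MDM$, concentrated in degree zero, which vanishes on every pair with empty modulus. In particular it is not semipure.
\end{remark}

\section{The case of $\Z[1/p]$-coefficients}

We no longer assume (RS). We use instead Gabber's theorem \cite[Theorem 2.1]{IT}. For a variety over $k$, a nowhere dense closed subset and a prime $\ell\ne p$, it provides a projective alteration of degree prime to $\ell$, with smooth source, on which the subset pulls back to a strict normal crossing divisor.

\begin{lemma}\label{gabber}
Let $\xi\to\cX$ be a point of a pair, and let $\ell\ne p$ be a prime. Some multiple of $\xi\to\cX$ by an integer prime to $\ell$ factors, as a correspondence, through an snc pair.
\end{lemma}

\begin{proof}
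We may assume that $\ol X=\Spec A_0$, and that $D$ is a multiple of $\dv(\pi)$. Write $\xi=(O^+,O)$ and $K^+=O^+/\mathfrak m_O$. Let $\pi_0\in K^+$ be the image of $\pi$, so that $K=K^+[1/\pi_0]$. Since $k$ is perfect and $O$ is ind-\'etale over $X$, we can identify $O$ with the henselization of $K[z_1,\dots,z_c]$ at the origin. Then $O^+=K^+\oplus\mathfrak m_O$, and $\pi/\pi_0$ is a unit of $O^+$.

We claim that every finite subset of $O^+$ lies in a smooth $K^+$-subalgebra. A finite subset of $\mathfrak m_O$ can be enlarged to the solution $f=(f_i)$ of an \'etale system $f=G(z,f)$, with polynomials $G_i\in(z)+(f)^2$ over $K$. Substitute $z=\pi_0^{2N}z'$ and $f=\pi_0^Nf'$. For large $N$ the new system has coefficients in $K^+$, and its Jacobian is $1$ at the origin. It defines an \'etale $K^+[z']$-algebra mapping to $O^+$. The relevant connected component is a normal domain, and it injects into $O^+$ because the $z'_i$ are algebraically independent over $K$. This proves the claim.

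By a limit argument, $A_0\to O^+$ factors through a smooth algebra $A_2$ over a finitely generated $k$-subalgebra $A_1\subset K^+$. We may assume that $\pi_0\in A_1$, and that $\pi$ is a unit times $\pi_0$ in $A_2$. Apply Gabber's theorem to $(\Spec A_1,\dv\pi_0)$, obtaining $Y_1\to\Spec A_1$. Then $\Spec A_2\times_{A_1}Y_1$, with the pullback of $D$, is an snc pair $\mathcal Z$ over $\cX$.

Some residue field $K'$ of $K\otimes_{\operatorname{Frac}A_1}k(Y_1)$ has degree prime to $\ell$ over $K$. By properness, the spectrum of its valuation ring $K'^+$ maps to $Y_1$. Put $O'=O\otimes_KK'$ and $O'^+=K'^+\oplus\mathfrak m_{O'}$. Then $\Spec O'^+$ maps to $\mathcal Z$ over $\cX$. The ring $O'$ is finite free over $O$, and $O'^+$ is integral over $O^+$. So this map defines a left proper admissible correspondence $\xi\to\mathcal Z$. Its composite with $\mathcal Z\to\cX$ is $[K':K]$ times the given map.
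\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $N\in\cC[1/p]$ and $0<\epsilon\le1$. Consider the complex of presheaves with transfers
\[
F(\ol X,D)=\Cone\bigl(N(\ol X,\epsilon D)\to N(\ol X,D)\bigr).
\]
It satisfies Mayer--Vietoris. By Lemma \ref{witt} we have $\sA_s[1/p]=0$ for all $s$. So $F$ is acyclic on snc pairs, by Lemma \ref{etale}.

A cohomology class of $F$ at a point comes from some pair. By Lemma \ref{gabber}, for every $\ell\ne p$ it is killed by an integer prime to $\ell$. Since $p$ is invertible, the class is zero. Hence $F=L_\Nis F=0$. Thus $M(\ol X,D)\to M(\ol X,\epsilon D)$ is an isomorphism in $\cC[1/p]$, for every pair.

By Lemma \ref{tame}, the unit $M\to\omega^\eff\omega_\eff M$ is then an isomorphism on the generators of $\MDM[1/p]$, and hence on all objects. So $\omega_\eff$ is fully faithful. Its image is a localizing subcategory containing every $M(X)$, because every smooth $X$ is the interior of a proper pair. Therefore it is an equivalence.
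\end{proof}

\end{document}
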